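\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\bb{\mathfrak{b}}
\def\h{\mathfrak{h}}
\def\lv{\mathfrak{l}}
\def\s{\mathfrak{s}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\gl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\ev{{\overline{0}}}
\def\od{{\overline{1}}}
\def\e{\epsilon}
\def\Ber{\operatorname{Ber}}
\def\id{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Spherical Indecomposable Representations]{A Short Classification of the Spherical Indecomposable Representations of Lie Superalgebras}
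\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sherman's classification of the spherical indecomposable representations of classical and exceptional Lie superalgebras, including the criteria for complete reducibility of their symmetric algebras. The classification rests on two dimension bounds and the relations of $\mathfrak{sl}(1|1)$. It needs neither the corresponding classification for reductive Lie algebras nor any knowledge of extension groups. The proof also yields two modules missing from the original list, one for $\mathfrak{gl}(1|1)$ and one for $\mathfrak{p}(2)$.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Throughout, $\g$ stands for one of the complex Lie superalgebras $\gl(m|n)$, $\osp(m|2n)$, $\p(n)$, $\q(n)$ with $m,n\geq1$, or for one of the exceptional algebras $G(1,2)$, $F(1,3)$, $D(1,2;\alpha)$. A $\g$-module $V$ is \emph{spherical} if $(\bb+\C\id_V)v=V$ for some Borel subalgebra $\bb$ and some $v\in V_\ev$. Our goal is to find the indecomposable ones by an elementary argument.

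For reductive Lie algebras, the irreducible spherical modules were listed by Kac \cite{Kac80}, and the remaining ones by Benson and Ratcliff \cite{BenR} and by Leahy \cite{Lea}. Their role in invariant theory is described by Howe \cite{How}. In the super setting, Sahi, Salmasian and Serganova \cite{SSS} studied the examples that come from Jordan superalgebras.

The classification for the algebras above is due to Sherman \cite{Sh1}. His proof combines Kac's list with the parametrization of dominant weights to produce candidate highest weights, which are then tested individually, mostly by odd reflections. For $\p(n)$ and $\q(n)$ it also uses the highest weights of dual modules and a character formula. The reducible modules are obtained afterwards from the extensions between simple modules.

We use none of these lists or formulas. Sphericity bounds the dimension of $V_\od$, and it bounds the dimension of the irreducible summands of $V_\ev$ under every Levi subalgebra. On the other hand, a weight that is not orthogonal to an isotropic root has a neighbour in the direction of that root. One or two such steps contradict the bounds unless $V$ is on the list. In most cases the argument applies directly to an indecomposable module.

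\subsection{Structure of Paper}
The results are stated below. Section \ref{s:not} fixes notation, and Section \ref{s:tools} proves the three lemmas on which the classification rests. Section \ref{s:list} checks that the listed modules are spherical. Sections \ref{s:gl}--\ref{s:q} show that there are no others for $\gl(m|n)$, $\osp(m|2n)$, the exceptional algebras, $\p(n)$ and $\q(n)$, in that order. Section \ref{s:sym} treats symmetric powers.

\subsection{Statement of Main Results}
Two representations, possibly of different algebras, are \emph{equivalent} if an even linear isomorphism between them identifies the images of the two algebras once the scalars have been added to both.

We follow the notation of \cite{Sh1}. The standard modules are $GL_{m|n}$, $OSP_{m|2n}$, $P_{n|n}$, $Q_{n|n}$, and $\Pi$ is the parity shift. The infinite families are the following.
\[
\begin{tabular}{|c|c|c|}
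\hline
$V$ & Dimension & $S^\bullet V^*$ completely reducible?\\ \hline
$GL_{m|n}$ & $(m|n)$ & Yes\\
$S^2GL_{m|n}$ & $(\binom{m+1}{2}+\binom n2\,|\,mn)$ & Yes\\
$\Pi S^2GL_{n|n}$ & $(n^2|n^2)$ & Yes\\
$\Pi S^2GL_{n|n+1}$ & $(n^2+n\,|\,n^2+n)$ & Yes\\
$OSP_{m|2n}$, $m\geq2$ & $(m|2n)$ & Iff $m$ is odd or $m>2n$\\
$\Pi OSP_{m|2n}$ & $(2n|m)$ & Yes\\
$Q_{n|n}$ & $(n|n)$ & Yes\\
$\Pi P_{n|n}$ & $(n|n)$ & No\\ \hline
\end{tabular}
\]

There are also some small modules. The gradings $\g=\g_-\oplus\g_\ev\oplus\g_+$ and the Kac modules used to define them are recalled in Section \ref{s:not}.
\begin{itemize}
\item $U^{1|1}$ is $\C^{1|1}$ with a single odd operator, which maps the even line onto the odd line and kills the latter.
\item $K_{1|2}(t\e_1)$ is the Kac module of $\gl(1|2)$ with highest weight $t\e_1$, $t\in\C$.
\item $L(\delta_1+\delta_2-\e_1)$ is the simple $\osp(2|4)$-module with this even highest weight, for the simple roots $\e_1-\delta_1,\delta_1-\delta_2,2\delta_2$.
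\item $\nabla(\omega)$ is the thin Kac module $\Lambda\g_-\otimes\C_\omega$ of $\p(3)$, where $\omega=\e_1+\e_2+\e_3$.
\item $(Q_{2|2})_t$ is a simple $\q(2)$-module of highest weight $(t+1)\e_1+t\e_2$.
\item $Z^{2|1}$ is the following $\gl(1|1)$-module. It has even basis vectors $v_\pm$ of weights $\pm(\e_1-\delta_1)$ and an odd basis vector $w$ of weight $0$. We set $E_{12}v_-=E_{21}v_+=w$, and let $E_{12}$ and $E_{21}$ kill the other basis vectors.
\item $T^{4|3}$ is the $\p(2)$-module $\Lambda\g_+/\Lambda^3\g_+$, where $\Lambda\g_+$ is induced from the trivial module of $\g_\ev\oplus\g_-$. The line $\Lambda^3\g_+$ is a submodule because $\fsl(2)$ acts trivially on $\g_-\otimes\Lambda^3\g_+$ and has no invariants in $\Lambda^2\g_+$.
\end{itemize}
\[
\begin{tabular}{|c|c|c|}
\hline
$V$ & Dimension & $S^\bullet V^*$ completely reducible?\\ \hline
$U^{1|1}$ & $(1|1)$ & No\\
$K_{1|2}(t\e_1)$ & $(2|2)$ & Iff $t\notin\Q\cap[0,1]$\\
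$\Pi K_{1|2}(t\e_1)$, $t\neq0$ & $(2|2)$ & Iff $t\neq1$\\
$L(\delta_1+\delta_2-\e_1)$ & $(6|4)$ & Yes\\
$\nabla(\omega)$ & $(4|4)$ & No\\
$\operatorname{rad}\nabla(\omega)$ & $(3|4)$ & No\\
$\nabla(\omega)/\operatorname{soc}\nabla(\omega)$ & $(4|3)$ & No\\
$(Q_{2|2})_t$, $\Pi(Q_{2|2})_t$, $t\neq-1/2$ & $(2|2)$ & Yes\\
$\operatorname{Res}_{[\p(2),\p(2)]}\Pi P_{2|2}$ & $(2|2)$ & No\\ \hline
$Z^{2|1}$ & $(2|1)$ & No\\
$T^{4|3}$ & $(4|3)$ & No\\ \hline
\end{tabular}
\]

\begin{thm}\label{main}
Every indecomposable spherical $\g$-module $V$ with $V_\od\neq0$ is equivalent to a module in one of the two tables. All modules in the tables are indecomposable and spherical, and $S^\bullet V^*$ is completely reducible exactly as indicated. An exceptional algebra not isomorphic to $\osp(4|2)$ has no such module.
\end{thm}

\begin{remark}
This is the main theorem of \cite{Sh1}, with two corrections.
\begin{itemize}
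\item The last two rows are absent from \cite{Sh1}, and they are not equivalent to any other row. No other row contains a reducible module of dimension $(2|1)$. The only other reducible module of dimension $(4|3)$ is $\nabla(\omega)/\operatorname{soc}\nabla(\omega)$, on which the image of $\g_\od$ has dimension $9$, against $4$ for $T^{4|3}$.
\item The restriction to $[\p(2),\p(2)]$ is printed there without $\Pi$. Only the parity given here is spherical.
\end{itemize}
Beyond its main theorem, \cite{Sh1} also determines stabilizers, the Borels with an open orbit, and socle filtrations of symmetric powers. We do not revisit those computations.
\end{remark}

\section{Notation and Background}\label{s:not}

As in \cite{Sh1}, modules are finite-dimensional and semisimple over $\g_\ev$. A \emph{constituent} of $V$ is an irreducible $\g_\ev$-summand of $V_\ev$ or $V_\od$, and a \emph{factor} is a composition factor over $\g$. Constituents and weights of $V_\ev$ are called even, and those of $V_\od$ odd. Our general reference is \cite{CW}.

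\subsection{Borel Subalgebras}
Fix a Cartan subalgebra $\h_\ev$ of $\g_\ev$. An element of $\h_\ev$ on which all roots are real and non-zero defines a Borel subalgebra $\bb$, namely the sum of its eigenspaces in $\g$ with eigenvalue $\geq0$. A simple module is determined up to parity by its highest weight.

For $\p(n)$ and $\q(n)$ we have $\dim\bb_\od\leq n(n+1)/2$. The other algebras are called \emph{basic}, and they satisfy $\dim\bb_\od=\frac12\dim\g_\od$. For $\gl$ and $\osp$ we use the usual orthogonal basis of weights, with $(\e_i,\e_i)=1$ and $(\delta_j,\delta_j)=-1$.

\subsection{Twisting}
To \emph{twist} a module is to tensor it with a character of $\g$ or to compose it with an automorphism. Twisting preserves sphericity and the equivalence class. The algebras $\gl$ and $\osp$ have an automorphism $\tau$ equal to $-1$ on $\h_\ev$, and it twists each simple module into its dual. The characters of $\gl(m|n)$ are the multiples of $\Ber=\sum\e_i-\sum\delta_j$. The isomorphism $\gl(m|n)\cong\gl(n|m)$ makes $\Pi GL_{m|n}$ equivalent to $GL_{n|m}$, and $\Lambda^2GL_{m|n}$ equivalent to $S^2GL_{n|m}$.

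\subsection{Layers}
The algebras $\gl(m|n)$, $\osp(2|2n)$ and $\p(n)$ have $\Z$-gradings $\g_-\oplus\g_\ev\oplus\g_+$. The roots of $\g_+$ are $\e_i-\delta_j$, $\e_1\pm\delta_j$ and $\e_i+\e_j$ $(i\leq j)$, respectively. A simple module is a sum of \emph{layers} $L^0\oplus L^1\oplus\cdots$ of alternating parity. Here $L^0$ is a single constituent killed by $\g_+$, and $L^{k+1}=\g_-L^k$. The \emph{Kac module} of a character $\lambda$ of $\g_\ev$ is the module $\Lambda\g_-\otimes\C_\lambda$ induced from $\g_\ev\oplus\g_+$.

\subsection{Results Quoted}
Besides textbook material such as Pieri's rule, we use three theorems.
\begin{itemize}
\item If a Borel subgroup of a connected reductive group has a dense orbit on a module, then it has finitely many orbits there (Brion \cite{Bri}, Vinberg \cite{Vin}).
\item The tensor powers of $GL_{m|n}$ are completely reducible, and its symmetric and exterior powers are simple (Berele--Regev \cite{BerR}, Sergeev \cite{Ser}).
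\item For basic $\g$, a weight $\mu$ is \emph{typical} if $(\mu+\rho,\alpha)\neq0$ for all isotropic roots $\alpha$. A factor with typical highest weight splits off from any module (Kac \cite{Kac78}). This is needed only in Section \ref{s:sym}.
\end{itemize}

\section{Properties of Spherical Representations}\label{s:tools}

Part (1) of the first lemma is also the starting point of \cite{Sh1}. Parts (2) and (3) are standard consequences of classical sphericity, and (3) takes the place of Kac's list.

\begin{lemma}\label{bounds}
Suppose that $(\bb+\C\id_V)v=V$ with $v\in V_\ev$.
\begin{enumerate}
\item We have $V_\ev=\bb_\ev v+\C v$ and $V_\od=\bb_\od v$. In particular $V_\od=\g_\od V_\ev$ and $\dim V_\od\leq\dim\bb_\od$.
\item The $\g_\ev$-module $V_\ev$ is multiplicity-free.
\item Let $\lv$ be a Levi subalgebra of $\g_\ev$, possibly $\g_\ev$ itself, and let $b$ be the dimension of a Borel subalgebra of $[\lv,\lv]$. Every irreducible $\lv$-summand of $V_\ev$ has dimension at most $b+1$.
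\end{enumerate}
\end{lemma}

\begin{proof}
For (1), separate the even and odd parts. If (2) failed, $V_\ev^*$ would contain two independent $\bb_\ev$-eigenvectors of the same weight. A non-zero combination of them would vanish at $v$, and hence on $\bb_\ev v+\C v=V_\ev$.

For (3), let $X$ be an even constituent. It is a quotient of $V_\ev$ on which the centre of $\g_\ev$ acts by scalars. So $B\times\C^*$ has a dense orbit on $X$, where $B$ is the Borel subgroup of the simply connected group of $[\g_\ev,\g_\ev]$. By the Brion--Vinberg theorem it has finitely many orbits on $X$, and therefore a dense orbit on each $B$-stable subquotient. After conjugation we may assume that $\lv$ is the Levi factor of a parabolic subalgebra containing $\bb_\ev$. The irreducible $\lv$-summands of $X$ are its composition factors under this parabolic. On each of them the nilradical acts by zero and the centre of $\lv$ by scalars, so the dense orbit has dimension at most $b+1$.
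\end{proof}

Suppose that $\beta_1,\dots,\beta_k$ are roots of $\g_\ev$ which are simultaneously conjugate to pairwise orthogonal simple roots. Taking $[\lv,\lv]=\fsl(2)^k$ in (3) gives
\begin{equation}\label{levi}
\prod_{i=1}^k\bigl(1+|\langle\mu,\beta_i^\vee\rangle|\bigr)\leq 2k+1\qquad\text{for every even weight }\mu.
\end{equation}

The next lemma is the familiar $\fsl(1|1)$ computation behind odd reflections and the supersymmetry of characters. We will apply it to arbitrary weights, not only to highest ones.

\begin{lemma}\label{step}
Let $\g$ be basic, $\alpha$ an isotropic root and $M$ a $\g$-module. Define $h_\alpha\in\h_\ev$ by $\mu(h_\alpha)=(\mu,\alpha)$.
\begin{enumerate}
\item If $\mu$ is a weight of $M$ and $(\mu,\alpha)\neq0$, then $\mu+\alpha$ or $\mu-\alpha$ is a weight of the opposite parity.
\item Each non-zero eigenvalue of $h_\alpha$ has the same multiplicity on $M_\ev$ and on $M_\od$.
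\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e_{\pm\alpha}\in\g_{\pm\alpha}$ with bracket $h_\alpha$. The odd operator $e_\alpha+e_{-\alpha}$ squares to $h_\alpha$, so it is invertible on each non-zero eigenspace of $h_\alpha$.
\end{proof}

Call two constituents of opposite parity \emph{linked} if one of them occurs in the tensor product of $\g_\od$ with the other. For basic $\g$ the module $\g_\od$ is self-dual, so the order does not matter.

\begin{lemma}\label{link}
Let $V$ be indecomposable, with $V_\ev$ and $V_\od$ non-zero.
\begin{enumerate}
\item Any two constituents are joined by a chain of links. In particular, all weights lie in one coset of the root lattice.
\item If $V$ is not simple, two of its factors, at different places of a composition series, contain linked constituents.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the isotypic components of $V_\ev$ and $V_\od$ into classes joined by chains of links. Each class spans a submodule, which gives (1). For (2), take a non-split subquotient of length two. It splits over $\g_\ev$, so $\g_\od$ has a non-zero component from its quotient to its submodule.
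\end{proof}

\section{Sphericity of the Listed Modules}\label{s:list}

The conditions $\bb_\ev v+\C v=V_\ev$ and $\bb_\od v=V_\od$ are both open in $v$, so they may be checked at different vectors.

In every row of the tables, $V_\ev$ has at most two constituents. Each is one-dimensional, or the standard module of $\fsl$, $\fso$ or $\fsp$, or one of $S^2\C^k$, $\Lambda^2\C^k$, $\C^k\otimes\C^l$. With scalars added, these are the classical examples of spherical modules \cite{How}. When there are two constituents, the centre of $\g_\ev$ acts on them by different characters, and no simple ideal acts non-trivially on both. So the even condition holds.

For the odd condition, the table below gives an even vector $u$, or its weight, together with odd elements of a single Borel subalgebra which map $u$ to a spanning set of $V_\od$. Root vectors are specified by their roots. We write $v_i,w_j$ for the even and odd basis vectors of $GL_{m|n}$, and for $GL_{n|n+1}$ the index $j$ starts at $0$. The vectors for the symmetric squares are essentially those of \cite{Sh1}.
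\[
\begin{tabular}{|c|c|c|}
\hline
$V$ & $u$ & Elements of $\bb_\od$\\ \hline
$GL_{m|n}$ & $v_1$ & $\delta_j-\e_1$\\
$S^2GL_{m|n}$ & $\sum v_i^2$ & $\delta_j-\e_i$\\
$\Pi S^2GL_{n|n}$, $\Pi S^2GL_{n|n+1}$ & $\sum_{i=1}^nv_iw_i$ & $\e_i-\delta_j$ $(i\leq j)$, $\delta_i-\e_j$ $(i<j)$\\
$OSP_{m|2n}$, $m\geq2$ & $-\e_1$ & $\e_1\pm\delta_j$\\
$\Pi OSP_{m|2n}$ & $-\delta_1$ & $\delta_1\pm\e_i$, and $\delta_1$ if $m$ is odd\\
$Q_{n|n}$ & $\e_n$ & odd upper triangular matrices\\
$\Pi P_{n|n}$ & $-\e_1$ & $\e_1+\e_j$\\
$K_{1|2}(t\e_1)$ & $t\e_1$ & $\g_-$\\
$\Pi K_{1|2}(t\e_1)$, $t\neq0$ & $(t-1)\e_1+\delta_2$ & $\delta_1-\e_1$, $\e_1-\delta_2$\\
$L(\delta_1+\delta_2-\e_1)$ & $-3\e_1$ & $\g_+$\\
the three $\p(3)$-modules & $-\e_1$ & $\e_1+\e_j$, $-\e_2-\e_3$\\
$Z^{2|1}$ & $v_-$ & $E_{12}$\\
$T^{4|3}$ & $1\in\Lambda^0\g_+$ & $\g_+$\\ \hline
\end{tabular}
\]

For $\p(3)$, the Borel is the one defined by $\operatorname{diag}(3,1,-2)$. For $L=L(\delta_1+\delta_2-\e_1)$ we need its layers. An odd reflection in $\alpha$ fixes a highest weight orthogonal to $\alpha$, and otherwise subtracts $\alpha$ from it \cite[Lemma 1.40]{CW}. Reflecting in $\e_1-\delta_1$, $\e_1-\delta_2$, $\e_1+\delta_2$, $\e_1+\delta_1$ leads to the weight $-3\e_1$. So the last layer is the line $L^2$ of this weight, $L^1=\g_+L^2$ has dimension $4$, and $L^0$ has dimension $5$.

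The module $U^{1|1}$ is visibly spherical, and the $\q(2)$-modules, including the restriction of $\Pi P_{2|2}$, are checked in Section \ref{s:q}. All listed modules are indecomposable: $Z^{2|1}$ has a simple socle, and each of the others is generated by a constituent which occurs only once in its parity.

In Sections \ref{s:gl}--\ref{s:q}, \emph{$V$ is an indecomposable spherical module with $V_\od\neq0$}, and $\bb,v$ are as in Lemma \ref{bounds}.

\section{Spherical Modules for $\gl(m|n)$}\label{s:gl}

The identity matrix $I$ acts on $V$ by a scalar. Since $\gl(1|2)\cong\osp(2|2)\oplus\C I$, we leave that algebra to Section \ref{s:osp2}.

\subsection{The Case of $\gl(1|1)$}
Here $V_\od=\C w$. Put $x=E_{12}$, $y=E_{21}$ and $\alpha=\e_1-\delta_1$. If $I=[x,y]$ acts by a non-zero scalar, then $V$ has dimension $(1|1)$ by Lemma \ref{step}(2), and it is equivalent to $GL_{1|1}$.

Suppose that $I$ acts by zero, and twist so that $w$ has weight $0$. By Lemmas \ref{bounds}(2) and \ref{link}, $V_\ev$ is spanned by one or both of two vectors $v_\pm$ of weights $\pm\alpha$. Since $V_\od=\g_\od V_\ev$, we may assume $w=xv_-$. Then $xw=0$ and $yw=-xyv_-=0$. If $v_+$ is absent, $V$ is equivalent to $\Pi P_{1|1}$. If $v_+$ is present, indecomposability forces $yv_+\neq0$, and $V=Z^{2|1}$.

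\subsection{The Case of $\gl(1|n)$, $n\geq3$}
Write $\e=\e_1$. As $\dim V_\od\leq n$, either $\fsl(n)$ acts trivially on $V_\od$, or $V_\od$ is one constituent of dimension $n$. Any constituent of dimension $n$ can be twisted to have weights $t\e+\delta_j$, for a unique $t$. Lemma \ref{step}, applied to $t\e+\delta_1$ and $\e-\delta_2$, shows that $t=0$ unless
\begin{equation}\label{two}
(t+1)\e+\delta_1-\delta_2\qquad\text{or}\qquad(t-1)\e+\delta_1+\delta_2
\end{equation}
is a weight of the opposite parity.

Suppose that $\fsl(n)$ acts trivially on $V_\od$. By Lemma \ref{link} every even constituent has dimension $n$, and it has $t=0$. Twist one of them to have weights $\delta_j$. It can be linked only to the odd weight $\e$. The other module linked to that weight has weights $2\e-\delta_j$, hence $t=-2$, and so does not occur. Thus $V_\ev$ is irreducible, $V_\od=\g_\od V_\ev$ is a line, and $V=\Pi GL_{1|n}$.

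Now suppose that $V_\od$ has weights $t\e+\delta_j$. The adjoint module of $\fsl(n)$ is too large to occur in $V_\ev$, by Lemma \ref{bounds}(3). So the even weights are among $(t+1)\e$ and $(t-1)\e+\delta_i+\delta_j$. If $t\neq0$, the second weight $\nu$ in \eqref{two} occurs. Neither of $\nu\pm(\e-\delta_3)$ is an odd weight, so $0=(\nu,\e-\delta_3)=t-1$. Hence $t$ is $0$ or $1$, and no even weight is a multiple of $\Ber$. A factor without odd part would be a character, so $V$ is simple. Its highest weight is $\e$, $2\e$ or $\e+\delta_1$, and $V$ is $GL_{1|n}$, $S^2GL_{1|n}$ or $\Lambda^2GL_{1|n}$.

\subsection{The General Case $m,n\geq2$}
Write $(a|b)$ for the weight $\sum a_i\e_i-\sum b_j\delta_j$, and $1_i$ for the $i$th unit vector. Then $\e_i-\delta_j=(1_i|1_j)$, and its product with $(a|b)$ is $a_i-b_j$. Twisting by a character adds the same number to all coordinates. Put $s(a)=\max|a_i-a_j|$.

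\begin{lemma}\label{spread}
If $(a|b)$ is a weight of $V$ and neither $a$ nor $b$ is constant, then $s(a)=s(b)=1$.
\end{lemma}

\begin{proof}
For an even weight, \eqref{levi} gives $(1+s(a))(1+s(b))\leq5$. An odd weight lies in a constituent $X\boxtimes Y$ with $\dim X\geq m$ and $\dim Y\geq n$. Since $\dim V_\od\leq mn$, each of $X,Y$ is the standard module or its dual, up to a character.
\end{proof}

\begin{prop}\label{glfactors}
Up to parity and twisting, every factor $L$ of $V$ is $\C$, $GL_{m|n}$, $S^2GL_{m|n}$ or $\Lambda^2GL_{m|n}$.
\end{prop}

\begin{proof}
Let $(a|b)$ be an extreme weight of $L^0$. It determines the highest weight. By Lemma \ref{step},
\begin{equation}\label{down}
a_i\neq b_j\quad\Longrightarrow\quad(a-1_i\,|\,b-1_j)\text{ is a weight of }L.
\end{equation}
Lowering a smallest entry of $a$ increases $s(a)$ by one. The roles of $a$ and $b$ can be exchanged by composing $\tau$ with $\gl(m|n)\cong\gl(n|m)$. We use Lemma \ref{spread} in each of three cases.

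\emph{Neither $a$ nor $b$ is constant.} Their smallest entries are equal, since otherwise \eqref{down} lowers both. After twisting, $a$ and $b$ therefore have entries $0$ and $1$. Applying \eqref{down} with $a_i=0$ and $b_j=1$ shows that $b-1_j$ is constant, so $b=1_j$. Likewise $a$ is a unit vector. The highest weight is $\e_1-\delta_n$, so up to parity $L$ is the non-trivial factor of the adjoint module. Its homogeneous parts have dimensions $2mn$ and at least $m^2+n^2-2$. Both exceed $mn$, so this case does not occur.

\emph{Only $b$ is constant.} Twist so that $b=0$. The smallest entry of $a$ is $0$, since otherwise \eqref{down} lowers it. Also $s(a-1_i)\leq1$ whenever $a_i>0$. So either $a=2\cdot1_i$ or all entries of $a$ are $0$ or $1$. Up to parity, $L$ is $S^2GL_{m|n}$ or $\Lambda^pGL_{m|n}$ with $p<m$. If $p\geq3$, the weight $\e_1+\dots+\e_{p-2}+2\delta_1$ contradicts Lemma \ref{spread}.

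\emph{Both are constant.} Twist so that $a=(t,\dots,t)$ and $b=0$. If $t=0$ then $L$ is trivial. Otherwise $L^1$ has the weight $\mu=(t-1,t,\dots,t\,|\,{-1},0,\dots,0)$. Apply Lemma \ref{step} to $\mu$ with the roots $\e_1-\delta_2$ and $\e_2-\delta_1$. Adding either root to $\mu$ does not give the weight of $L^0$. Therefore:
\begin{itemize}
\item if $t\neq1$, then $\nu=(t-2,t,\dots,t\,|\,{-1},-1,0,\dots,0)$ is a weight, so $n=2$;
\item if $t\neq-1$, then $\nu'=(t-1,t-1,t,\dots,t\,|\,{-2},0,\dots,0)$ is a weight, so $m=2$.
\end{itemize}
For $t=1$ we get $\Lambda^2GL_{2|n}$ up to parity, and $t=-1$ is the same case with $a$ and $b$ exchanged. For $t\neq\pm1$ we have $m=n=2$, and the weights $\nu,\nu'$ give $\dim L^2\geq6$. Moreover $(\nu,\e_2-\delta_1)=t+1\neq0$, while $\nu+\e_2-\delta_1$ is excluded by Lemma \ref{spread}. So $L^3\neq0$ and $\dim(L^1\oplus L^3)\geq5$. This contradicts $\dim V_\od\leq4$.
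\end{proof}

The homogeneous parts of $S^2GL_{m|n}$ have dimensions $mn+\frac12(m-n)(m-n+1)$ and $mn$, and the first is at least $mn$. So $\Pi S^2GL_{m|n}$ can be a factor only if $n=m$ or $n=m+1$. Moreover, a factor which is a symmetric or exterior square contains all of $V_\od$. The next proposition therefore finishes the classification for $\gl(m|n)$.

\begin{prop}
The module $V$ is simple.
\end{prop}

\begin{proof}
Otherwise take factors $L,L'$ as in Lemma \ref{link}(2). Up to parity, $L$ is the twist by $t\Ber$ of a module in Proposition \ref{glfactors} or its dual, of tensor degree $d\in\{0,\pm1,\pm2\}$. Define $t',d'$ likewise. If one degree is $\pm2$, the other factor has no odd part and is a character. Hence $|d|+|d'|\leq2$.

A weight of $L$ differs from a weight of $L'$ by an odd root. So $(t-t')\Ber$ is a sum of $|d|+|d'|+2\leq4$ vectors $\pm\e_i,\pm\delta_j$.

If $t\neq t'$, this forces $m=n=2$ and $|d|+|d'|=2$. The action of $I$ gives $d=d'=\pm1$. The Casimir element then acts on $L$ and $L'$ by the different scalars $2td$ and $2t'd$, so $V$ decomposes.

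If $t=t'$, the action of $I$ gives $d=d'\in\{0,\pm1\}$. Two lines of the same weight are not linked, and no constituent of $GL_{m|n}$ is linked to one of $\Pi GL_{m|n}$. So $d=\pm1$ and $L\cong L'$, contrary to Lemma \ref{bounds}(2).
\end{proof}

\section{The Case of $\osp(m|2n)$}\label{s:osp}

Here $\dim V_\od\leq mn$. Let $F=\C^{2n}$ be the standard module of $\fsp(2n)$. It is the only non-trivial irreducible module of dimension at most $2n$.

\subsection{$\osp(1|2n)$}
By the dimension bound, $\fsp(2n)$ acts trivially on $V_\od$. Lemmas \ref{link} and \ref{bounds}(2) give $V_\ev=F$. Then $V_\od=\g_\od V_\ev$ is a line, and $V=\Pi OSP_{1|2n}$.

\subsection{$\osp(2|2n)$ and $\gl(1|2)$}\label{s:osp2}
Put $\e=\e_1$. For an $\fsp(2n)$-module $X$, let $X_t$ be the $\g_\ev$-module whose weights have $\e$-coordinate $t$. Note that $(t\e+\sum\gamma_i\delta_i,\,\e-\delta_j)=t+\gamma_j$. When $n=1$, the layers of $K_{1|2}(s\e_1)$ are $\C_{2s},F_{2s-1},\C_{2s-2}$, and those of $GL_{1|2}$ are $\C_2,F_1$.

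\emph{Suppose first that $\fsp(2n)$ acts non-trivially on both $V_\ev$ and $V_\od$.} Then $V_\od=F_t$. After twisting there is an even constituent $X_{t+1}$, where $X$ is a non-trivial summand of $F\otimes F$. If $\gamma$ is a weight of $X$ and $\gamma+\delta_j$ is not a weight of $F$, Lemma \ref{step} gives
\[
t+1+\gamma_j=0 .
\]
The weight $2\delta_1$ thus forces $t=-3$. If $n\geq2$, then $X$ has the weight $\delta_1+\delta_2$. It forces $t=-2$ (take $j=1$), and also $t=-1$ if $n\geq3$ (take $j=3$). Hence $(n,t,X)$ is $(1,-3,S^2F)$ or $(2,-2,\C^5)$.

In both cases $0$ is not a weight, so every factor has an odd part. Therefore $V$ is simple, and it is determined by its top layer $X_{t+1}$. For $n=2$ it is $L(\delta_1+\delta_2-\e_1)$. For $n=1$ it is a twist of $\Lambda^2GL_{1|2}$, since that module falls under the present case.

\emph{Now suppose that $\fsp(2n)$ acts trivially on one homogeneous part $V'$.} By Lemmas \ref{link} and \ref{bounds}, the other part $V''$ is a sum of modules $F_t$ with distinct $t$. Let $h=h_{\e-\delta_1}$. It acts on $\C_s$ by $s$.

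If $n\geq2$, Lemma \ref{step}(1) for $t\e+\delta_1$ and $\e-\delta_2$ gives $t=0$. Lemma \ref{step}(2) for $h$ gives $V'=\C_1\oplus\C_{-1}$, since $\C_0$ is not linked to $F_0$. So $V$ is $OSP_{2|2n}$ or its parity shift.

Let $n=1$. The eigenvalues of $h$ on $F_t$ are $t\pm1$. If $V''$ had two summands, then $V'$ would be the odd part, of dimension at most $2$. By Lemma \ref{step}(2), $h$ would have at most two non-zero eigenvalues on $V''$, counted with multiplicity. This forces $V''=F_1\oplus F_{-1}$ and $V'=\C_2\oplus\C_{-2}$, contrary to Lemma \ref{link}. So $V''=F_t$. The three lemmas of Section \ref{s:tools} now give $V'=\C_{t+1}\oplus\C_{t-1}$, except that a summand $\C_0$ may be missing.

If it is missing, $V$ is simple and is a twist of $GL_{1|2}$ or $\Pi GL_{1|2}$. Otherwise $V$ has dimension $4$ and length at most two, so its head is simple. After twisting, the head contains $\C_{t+1}$, and this line generates $V$. So $V$ is $K_{1|2}(s\e_1)$ or $\Pi K_{1|2}(s\e_1)$, with $2s=t+1$. Finally, $\Pi K_{1|2}(0)$ has an odd trivial quotient and is excluded by Lemma \ref{bounds}(1).

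\subsection{$\osp(m|2n)$, $m\geq3$}\label{s:osp3}
We leave $\osp(4|2)$ to Section \ref{s:D}, and allow $\g$ to be $G(1,2)$ or $F(1,3)$ as well. In all these cases $\g_\ev=\s\times\fsp(2n)$ and $\g_\od=E\boxtimes F$. The pair $(\s,E)$ is $(\fso(m),\C^m)$, $(G_2,\C^7)$ or $(\fso(7),\C^8)$, with $n=1$ in the last two cases. Put $m=\dim E$, so that $\dim V_\od\leq mn$.

Let $\eta$ be the highest weight of $E$, and scale the form so that $(\eta,\eta)=1=-(\delta_j,\delta_j)$. Then $(a,\eta)>0$ for each non-zero dominant weight $a$ of $\s$. Every non-trivial irreducible $\s$-module has dimension greater than $m/2$, except for the half-spin modules of $\fso(4)$.

\begin{lemma}\label{mixed}
If $a$ is a dominant integral weight of $\s$ and $b\neq0$ is a weight of $\fsp(2n)$, then $a+\eta+b$ is not a weight of $V$.
\end{lemma}

\begin{proof}
Suppose it lies in the constituent $X\boxtimes Y$. Then $\dim Y\geq2n$ and $\dim X>m/2$, since the half-spin modules of $\fso(4)$ have no weight $a+\eta$. So the constituent is even.

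Choose a root $\beta$ of $\fsp(2n)$ not orthogonal to $b$. For $G(1,2)$, and for $\osp(m|2n)$ with $m$ odd, $\eta$ is a root of $\s$, and \eqref{levi} for $\eta,\beta$ gives $3\cdot2\leq5$. For $\osp(m|2n)$ with $m$ even, \eqref{levi} for $\e_1\pm\e_2,\beta$ gives $2^3\leq7$. For $F(1,3)$, the Weyl orbit of $a+\eta$ has at least $8$ elements, and Lemma \ref{bounds}(3) for $\lv=\g_\ev$ gives $16\leq15$. Each case is absurd.
\end{proof}

Choose a Borel for which $\delta_j+\eta'$ is positive for all weights $\eta'$ of $E$ and all $j$.

\begin{prop}\label{delta}
Every non-trivial factor $L$ of $V$ has highest weight $\delta_1$.
\end{prop}

\begin{proof}
Let $\lambda=a+b$ be the highest weight, with $b=\sum b_j\delta_j$. Since $\g$ is simple, $\fsp(2n)$ acts non-trivially on $L$. So $b_1$, which is the largest $\delta_1$-coordinate of a weight, is positive. The root $\delta_j-\eta$ is positive and isotropic, and
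\[
(\lambda,\delta_j-\eta)=-b_j-(a,\eta).
\]
If $b_j>0$ or $a\neq0$, Lemma \ref{step} shows that $a+\eta+b-\delta_j$ is a weight, and Lemma \ref{mixed} gives $b=\delta_j$. Taking $j=1$ gives $b=\delta_1$. If $n\geq2$, taking $j=2$ gives $a=0$.

Let $n=1$, so that $m\neq4$. The weights of $L$ with $\delta_1$-coordinate $0$ are obtained by adding weights of $E$ to the $\s$-weights of the constituent of highest weight $\lambda$. Hence $a+\delta_1$ and $a+\eta$ are the highest weights of two constituents of opposite parity. If $a\neq0$, both have dimension greater than $m$, the second by Weyl's dimension formula. One of them is odd, so $a=0$.
\end{proof}

For $\osp(m|2n)$, every factor of $V$ is therefore trivial or standard up to parity, and the only constituents are $\C$, $E$ and $F$. The only links are between $E$ and $F$. By Lemma \ref{link}, all factors are standard and have the same parity. By Lemma \ref{bounds}(2) there is only one, so $V$ is $OSP_{m|2n}$ or $\Pi OSP_{m|2n}$.

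\section{The Exceptional Algebras}

\subsection{$G(1,2)$ and $F(1,3)$}
The module $V$ has a non-trivial factor $L$, since trivial constituents are not linked to each other. By Proposition \ref{delta} and its proof, $L$ has highest weight $\delta_1$, and $\eta$ is one of its weights. Its only weights with non-zero $\delta_1$-coordinate are $\pm\delta_1$. In both cases $E$ has a weight $\eta'\neq\pm\eta$ with $(\eta,\eta')\neq0$, and $\delta_1+\eta'$ is an isotropic root. By Lemma \ref{step}, one of $\eta\pm(\delta_1+\eta')$ is a weight of $L$. This is a contradiction, so $V$ does not exist.

\subsection{$D(1,2;\alpha)$}\label{s:D}
Here $\g_\ev=\fsl(2)^3$. Weights are triples of integers, and the odd roots are $(\pm1,\pm1,\pm1)$. The form is $\sum\sigma_ip_ip_i'$, where the $\sigma_i$ are non-zero and have sum zero. Every weight of $V$ satisfies $\prod(1+|p_i|)\leq7$. If a coordinate vanishes, the product is at most $5$. This follows from \eqref{levi} for even weights and from $\dim V_\od\leq4$ for odd ones. So a weight has at most two non-zero coordinates, and if it has two, both are $\pm1$.

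If $(p,0,0)$ is a weight with $p>0$, Lemma \ref{step} for the root $(1,1,1)$ shows that $p=1$ and that $(0,-1,-1)$, hence $(0,1,1)$, is a weight. If $(0,1,1)$ is a weight, it must be orthogonal to $(1,1,-1)$, so $\sigma_2=\sigma_3$.

Now $V$ has a non-zero weight, and at most one pair of the $\sigma_i$ can be equal. After renumbering, $\sigma_2=\sigma_3$, that is $\g\cong\osp(4|2)$, and all non-zero weights are among $(\pm1,0,0)$ and $(0,\pm1,\pm1)$. So all factors are trivial or standard, and we conclude as in Section \ref{s:osp3}.

\section{The Case of $\p(n)$}

Write $\g_\ev=\gl(W)$, $\g_+=S^2W$ and $\g_-=\Lambda^2W^*$, so that $[\g_+,\g_-]=\fsl(n)$ and $P_{n|n}=W\oplus\Pi W^*$. A subscript $s$ denotes the twist by the character $s(\e_1+\dots+\e_n)$. Since $\g_-$ consists of alternating forms, in $P_{n|n}$ we have
\begin{equation}\label{alt}
\g_-u\neq W^*\qquad\text{for every }u\in W.
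\end{equation}
In particular $P_{n|n}$ is not spherical. For $n=1$, the module $V$ is a graded space with one differential, so $V$ is a twist of $\Pi P_{1|1}$.

\subsection{$\p(n)$, $n\geq3$}
By Lemma \ref{bounds}, every constituent has dimension at most $n(n+1)/2$.

\begin{lemma}\label{twoval}
For $n\geq3$, the highest weight of an irreducible $\gl(n)$-module of dimension at most $n(n+1)/2$ has at most two distinct entries.
\end{lemma}

\begin{proof}
Otherwise its Weyl orbit has at least $n(n-1)$ elements, which is too many for $n\geq4$. For $n=3$ the dimension is at least $8$ by Weyl's formula.
\end{proof}

Fix a decomposition of $V$ into constituents, and let $A$ be one of dimension greater than one. Since $[\g_+,\g_-]$ acts non-trivially on $A$, there is a constituent $B$ such that one of $\g_\pm$ has a non-zero component $A\to B$ and the other a non-zero component $B\to A$. Thus $\{A,B\}=\{X,Y\}$, where $Y$ occurs in both $X\otimes S^2W$ and $X\otimes\Lambda^2W$.

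By Pieri's rule, $Y$ arises from $X$ by adding two boxes in different rows and different columns. With Lemma \ref{twoval}, this shows that up to a common twist their highest weights are
\[
(k^p,0^{n-p})\qquad\text{and}\qquad(k+1,k^{p-1},1,0^{n-p-1}),
\]
where $k\geq1$, $0<p<n$, and exponents denote repetition. The second has at most two distinct entries only if $p=n-1$ and $k=1$. Hence every constituent is $\C_s$, $W_s$ or $W_s^*$ for some $s$.

By Pieri's rule again, the only possible components of the action are the following, each unique up to a scalar:
\[
\begin{gathered}
\g_+\colon W_s^*\to W_s,\qquad \g_-\colon W_s\to W_s^*,\\
\g_-\colon W_s^*\to W_{s-1}\ \ (n=4),\qquad
\g_-\colon \C_{s+1}\to W_s,\ \ W_s^*\to\C_{s-1}\ \ (n=3).
\end{gathered}
\]
Let $W_s\otimes M$ and $W_s^*\otimes N$ be isotypic components of $V$. The two arrows in the first line are those of $P_{n|n}$, tensored with parity-reversing maps $\phi\colon N\to M$ and $\psi\colon M\to N$. Evaluating $[\g_+,\g_-]$ on both components gives $\phi\psi=1$ and $\psi\phi=1$.

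An odd copy of $W_s^*$ can be reached only from an even copy of $W_s$, and there is at most one of those. By \eqref{alt} and $V_\od=\bb_\od v$, there is no odd copy of $W_s^*$. So for each $s$ that occurs, there is exactly one $W_s^*$, which is even, and exactly one $W_s$, which is odd.

For $n=4$ the extra arrow vanishes. Otherwise the square of $y\in\g_-$ would act on $u\in W_s$ as a non-zero multiple of $y\wedge\iota_uy=\frac12\iota_u(y\wedge y)$, whereas $[y,y]=0$. So for $n\geq4$, $V$ is a twist of $\Pi P_{n|n}$.

For $n=3$, arrows change parity. An even line can therefore be joined only to some $W_s$, and an odd line only to some $W_s^*$. After twisting, $V$ is supported on
\[
\C_1\ (\text{even})\longrightarrow W\rightleftarrows W^*\longrightarrow\C_{-1}\ (\text{odd}).
\]
Each end occurs at most once, by parts (2) and (1) of Lemma \ref{bounds}. If it occurs, its arrow is non-zero and can be normalized by rescaling. So there are at most four modules. They are $\nabla(\omega)$, its radical, its quotient by the socle, and $\Pi P_{3|3}$.

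\subsection{$\p(2)$}
Now $\dim V_\od\leq3$ and $\dim V_\ev\leq4$. The space $\g_-=\C y$ commutes with $\fsl(2)$, and $\g_+$ is the adjoint module. Since $y^2=0$ and $[y,\g_+]=\fsl(2)$, the algebra $\fsl(2)$ acts trivially on $\ker y/\operatorname{im}y$ in any module. So $y$ matches the constituents of dimension greater than one in pairs, of equal dimension and opposite parity. In $V$ there is room for at most one pair.
\begin{itemize}
\item If there is no pair, then $\fsl(2)$ acts by zero, and hence so does $\g_+$. As for $n=1$, $V$ is equivalent to $\Pi P_{1|1}$.
\item A pair of dimension $2$ is not linked to any line, so it makes up $V$. Then $V$ is simple with top layer $W_s$, and by \eqref{alt} it is a twist of $\Pi P_{2|2}$.
\item A pair of dimension $3$ consists of $V_\od$ and an even constituent $A$. Then $\dim\bb_\od=3$, which forces $\bb_\od=\g_+$. The map $\g_+\otimes A\to V_\od$ is a multiple of the bracket of $\fsl(2)$, so $\dim\g_+a\leq2$ for $a\in A$. Hence $V_\ev=A\oplus\C u$ with $\g_+u=V_\od$. We have $yu=0$, and $u$ generates $V$ by the pairing. After twisting, $V$ is a seven-dimensional quotient of $\Lambda\g_+$, so $V=T^{4|3}$.
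\end{itemize}

\section{The Case of $\q(n)$}\label{s:q}

For $X\in\gl(n)=\g_\ev$, write $\overline X$ for its odd copy, so that $[\overline X,\overline Y]=XY+YX$. The identity matrix acts on $V$ by a scalar $c$. So both $V_\ev$ and $V_\od$ have dimension at most $n(n+1)/2$.

Suppose that $n=1$, or that $\g_\ev$ acts by zero. Then $V_\ev$ and $V_\od=\g_\od V_\ev$ are lines, and the image of $\g_\od$ is spanned by $\overline I$. So $V$ is equivalent to $Q_{1|1}$ if $c\neq0$, and to $U^{1|1}$ if $c=0$.

Otherwise $n\geq2$ and some factor $L$ has highest weight $\lambda\neq0$. Since $\overline E_{ii}^{\,2}=E_{ii}$, each non-zero weight has the same even and odd multiplicity. So the $\gl(n)$-module $A$ of highest weight $\lambda$ occurs in both $V_\ev$ and $V_\od$. If $\lambda_i=\lambda_{i+1}$, then by Weyl symmetry neither of $\lambda\pm(\e_i-\e_{i+1})$ is a weight of $L$. Then $[\overline E_{i,i+1},\overline E_{i+1,i}]$ kills $L_\lambda$, so $\lambda_i=0$. With Lemma \ref{twoval}, this leaves
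\[
\lambda=k\e_1\text{ or }-k\e_n\quad(n\geq3),\qquad\lambda=(t+k)\e_1+t\e_2\quad(n=2),
\]
where $k\geq1$. The dimension bound gives $k\leq2$.

We claim that $V_\ev\cong V_\od\cong A$. If some factor has $k=2$, this follows from the dimension bound. Otherwise, the weight $0$ and the various $\lambda$ with $k=1$ lie in distinct cosets of the root lattice. So all factors have the same minuscule highest weight, and the claim follows from Lemma \ref{bounds}(2).

Write $V=A\otimes\C^{1|1}$. Let $\pi$ be the action on $A$, and let $e$ span the even line of $\C^{1|1}$. The adjoint and trivial modules each occur once in $\operatorname{End}A$. So there are odd operators $\theta,\theta'$ such that $\overline X$ acts by $\pi(X)\otimes\theta$ for $X\in\fsl(n)$, and $\overline I$ acts by $1\otimes\theta'$. The relations of $\q(n)$ amount to
\begin{equation}\label{cl}
\pi(X)^2\otimes\theta^2=\pi(X^2)\otimes1\ \ (X\in\fsl(n)),\qquad\theta'^2=c,\qquad\theta\theta'+\theta'\theta=2.
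\end{equation}

\emph{Let $k=2$.} Taking $X=E_{12}$ gives $\theta^2=0$. Taking $X=E_{11}-E_{22}$ then gives $\pi(E_{11}+E_{22})=0$, so $n=2$ and $c=0$. Now \eqref{cl} shows that $\theta e=0$ or $\theta'e=0$. Hence $\dim\bb_\od v\leq2<\dim V_\od$, a contradiction.

\emph{Let $k=1$.} Then $V$ is simple. For $n\geq3$, the automorphism $X\mapsto-X^t$, $\overline X\mapsto\sqrt{-1}\,\overline{X^t}$ exchanges the two highest weights. Since $Q_{n|n}\cong\Pi Q_{n|n}$, the module $V$ is equivalent to $Q_{n|n}$.

For $n=2$ we have $c=2t+1$, and the first relation in \eqref{cl} becomes $\theta^2=c$. The relations have a solution for every $c$, so $(Q_{2|2})_t$ and its parity shift are of this form. Let $\bb'$ be a Borel subalgebra of $\fsl(2)$. Then
\[
\bb_\od(u\otimes e)=\bb'u\otimes\theta e+\C u\otimes\theta'e ,
\]
so the module is spherical exactly when $\theta e\neq0$. For $t\neq-1/2$ this holds in both parities. For $t=-1/2$ it holds in just one. In that parity $\fsl(2)\otimes\theta$ maps $V_\ev$ to $V_\od$, and $\theta'$ maps $V_\od$ to $V_\ev$. This is the action of $[\p(2),\p(2)]$ on $\Pi P_{2|2}$.

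\section{Complete Reducibility of Symmetric Powers}\label{s:sym}

It remains to verify the last column of the tables. The answers are known from \cite{Sh1}, and in part from \cite{SSS,Zha,Cou}. We obtain them without computing the module structure of $S^dV^*$. The first lemma and its proof are due to Sherman \cite{Sh2}.

\begin{lemma}\label{vanish}
Suppose that $(\bb+\C\id_V)v=V$. Every non-zero $\bb$-submodule of $S^dV^*$ contains a function which does not vanish at $v$.
\end{lemma}

\begin{proof}
Take a non-zero element whose order of vanishing at $v$, in even and odd variables together, is minimal. The vector fields from $\bb+\C\id_V$ preserve the submodule and span the tangent space at $v$. If the order were positive, one of them would lower it.
\end{proof}

Consequently a $\bb$-eigenfunction is even, is determined up to a scalar by its degree and weight, and restricts to a non-zero $\bb_\ev$-eigenfunction on $V_\ev$.

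\subsection{Immediate Cases}
If $V$ is not simple, then $S^1V^*$ is not completely reducible. This covers $U^{1|1}$, $Z^{2|1}$, $T^{4|3}$, the three $\p(3)$-modules, and the Kac modules with $t=0,1$.

For $\Pi P_{n|n}$ and the restriction of $\Pi P_{2|2}$, the invariant odd form gives an odd trivial quotient of $S^2V^*$. It does not split off, because there is no odd eigenfunction.

For the four $\gl$ families, $S^dV^*$ embeds, up to parity, in a tensor power of $GL_{m|n}^*$. So it is completely reducible.

\subsection{$\q(n)$}
Let $V$ be $Q_{n|n}$, or one of $(Q_{2|2})_t$, $\Pi(Q_{2|2})_t$ with $t\neq-1/2$. Let $\lambda$ be the highest weight of $V^*$, and put $M=S^dV^*$ with $d\geq1$. Since $S^dV_\ev^*$ is irreducible, Lemma \ref{vanish} shows that each simple submodule of $M$ has highest weight $d\lambda$. That weight is non-zero and its weight space has dimension $(1|1)$. So every non-zero submodule contains this weight space and its Weyl conjugates. The same holds for $M^*$, because $V^*$ is also spherical. A submodule of $M$ and its annihilator in $M^*$ therefore cannot both be non-zero, and $M$ is simple.

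\subsection{$\osp(m|2n)$ and $\gl(1|2)$}

\begin{lemma}\label{cas}
Let $V$ be a simple $\osp(m|2n)$-module, spherical for $\bb$. Suppose that the numbers $(\mu+\rho,\mu+\rho)$ are distinct as $\mu$ runs over the atypical weights of $\bb$-eigenfunctions of degree $d$. Then $S^dV^*$ is completely reducible.
\end{lemma}

\begin{proof}
The duality $N\mapsto(N^*)^\tau$ fixes simple modules and commutes with symmetric powers, so it fixes $S^dV^*$. Split off the typical factors, and let $N$ be a generalized eigenspace of the Casimir element on what remains. The duality fixes $N$, so the head of $N$ is isomorphic to its socle. By hypothesis, $N$ contains only one eigenfunction up to a scalar. Every vector of a maximal weight is an eigenfunction, so the socle is simple and occurs just once as a factor. Hence $N$ is simple.
\end{proof}

For $\Pi OSP_{m|2n}$, and for $\Pi K_{1|2}(t\e_1)$ with $t\neq0,1$, the module $S^dV_\ev^*$ is irreducible. There is one eigenfunction in each degree, so the lemma applies.

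Let $V=OSP_{m|2n}$, and take a Borel for which all roots with positive $\e_1$-coordinate are positive. For $m\geq3$, the eigenfunctions on $V_\ev$ of degree $d$ have weights $k\e_1$ with $k=d,d-2,\dots$ and $k\geq0$. The Casimir eigenvalues $k(k+m-2n-2)$ are distinct if $m$ is odd or $m>2n$. Suppose instead that $m$ is even and $2\leq m\leq2n$. The invariant quadratic function $r$ and the Laplacian $\Delta$ satisfy
\[
\Delta r^j=2j(2j-2+m-2n)\,r^{j-1}.
\]
For $j=n+1-m/2$, the surjection $\Delta^j\colon S^{2j}V^*\to\C$ kills $r^j$. Since $r^j$ spans the invariants, the surjection does not split.

Let $K=K_{1|2}(t\e_1)$ with $t\neq0,1$, in the notation of Section \ref{s:osp2}. After twisting by $\tau$, we may study $S^dK$ with $d\geq1$ and $\bb_\od=\g_+$. The weights of eigenfunctions are among $2(dt-j)\e$ with $0\leq j\leq d$, and the atypical multiples of $\e$ are $0$ and $2\e$. If $t\notin\Q\cap[0,1]$, the weight $0$ does not occur, and Lemma \ref{cas} applies.

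If $t=j/d$ with $0<j<d$, then $0$ is a weight of $S^dK$. Every direct summand of $K^{\otimes d}$ is free over $\Lambda\g_-$, because $K$ is. A simple summand of $S^dK$ has a one-dimensional top layer, so it is a simple Kac module $\C_u\oplus F_{u-1}\oplus\C_{u-2}$, with $u\neq0,2$. None of these has the weight $0$, so $S^dK$ is not completely reducible.

Finally, let $V=L(\delta_1+\delta_2-\e_1)$ and $\bb_\od=\g_+$. Then $V_\ev^*=\C_3\oplus(\C^5)_1$ and $\rho=-2\e+2\delta_1+\delta_2$. The eigenfunctions on $V_\ev$ are the monomials in the coordinate on the line, the highest linear form on $\C^5$, and the quadratic form on $\C^5$. For exponents $i,j,k$, the degree is $d=i+j+2k$ and the weight $\mu$ satisfies
\[
\mu+\rho=(3i+j+2k-2)\e+(j+2)\delta_1+(j+1)\delta_2 .
\]
For $d\geq1$, this is atypical only if $(i,k)=(1,0)$, or if $(i,k)=(0,2)$ and $d\geq4$. The corresponding values of $(\mu+\rho,\mu+\rho)$ are $-(d+1)^2$ and $-(d-3)^2$. They differ, so Lemma \ref{cas} applies. This completes the proof of Theorem \ref{main}. \qed

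\begin{thebibliography}{BenR}

\bibitem[BenR]{BenR} C.~Benson and G.~Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra \textbf{181} (1996), 152--186.

\bibitem[BerR]{BerR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[Bri]{Bri} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986), 191--198.

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[Cou]{Cou} K.~Coulembier, \emph{The orthosymplectic superalgebra in harmonic analysis}, J. Lie Theory \textbf{23} (2013), 55--83.

\bibitem[How]{How} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc. 8, 1995, 1--182.

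\bibitem[Kac78]{Kac78} V.~Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem[Kac80]{Kac80} V.~Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980), 190--213.

\bibitem[Lea]{Lea} A.~Leahy, \emph{A classification of multiplicity free representations}, J. Lie Theory \textbf{8} (1998), 367--391.

\bibitem[SSS]{SSS} S.~Sahi, H.~Salmasian and V.~Serganova, \emph{The Capelli eigenvalue problem for Lie superalgebras}, arXiv:1807.07340.

\bibitem[Ser]{Ser} A.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$}, Math. USSR Sbornik \textbf{51} (1985), 419--427.

\bibitem[Sh1]{Sh1} A.~Sherman, \emph{Spherical indecomposable representations of Lie superalgebras}, arXiv:1901.05395.

\bibitem[Sh2]{Sh2} A.~Sherman, \emph{Spherical supervarieties}, arXiv:1910.09610.

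\bibitem[Vin]{Vin} E.~Vinberg, \emph{Complexity of actions of reductive groups}, Funct. Anal. Appl. \textbf{20} (1986), 1--11.

\bibitem[Zha]{Zha} R.~B.~Zhang, \emph{Orthosymplectic Lie superalgebras in superspace analogues of quantum Kepler problems}, Comm. Math. Phys. \textbf{280} (2008), 545--562.

\end{thebibliography}

\end{document}
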